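\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that K\"ahler--Finsler metrics are K\"ahler--Berwald}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ge and Zhou that every strongly pseudoconvex K\"ahler--Finsler metric is K\"ahler--Berwald. Let $B$ be the antiholomorphic fiber derivative of the geodesic spray. We show that the null space of the matrix $(\partial^2F^2/\partial v^i\partial v^j)$ lies between the image and the kernel of $B$. Thus $B^2=0$, and $B=0$ by symmetry. No derivative of $B$ is taken, so the proof applies to metrics of class $C^3$. We also obtain the uniformization theorem of Ge and Zhou without the de Rham decomposition, the Berger--Simons theorem or the theory of symmetric spaces.
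\end{abstract}

\section{Introduction and main results}

This note simplifies the proof of the main theorem of X. Ge and X. Zhou \cite{GZ}, which identifies the K\"ahler--Finsler metrics with the K\"ahler--Berwald metrics. It then gives an elementary proof of their uniformization theorem. The other results of \cite{GZ} are neither used nor reproved.

\subsection{The K\"ahler and Berwald conditions}

Let $M$ be a connected complex manifold of dimension $n$, and let $\tilde M$ be the complement of the zero section in $T^{1,0}M$, with induced local coordinates $(z,v)$.

\begin{definition}[cf. \cite{AP}]
A \emph{strongly pseudoconvex complex Finsler metric} of class $C^r$, $3\le r\le\infty$, is a function $F:T^{1,0}M\to[0,\infty)$ such that
\begin{itemize}
\item[1)] $G:=F^2$ is positive and of class $C^r$ on $\tilde M$;
\item[2)] $F(z,\lambda v)=|\lambda|F(z,v)$ for $\lambda\in\mathbb C$;
\item[3)] the matrix $(\partial^2G/\partial v^i\partial\bar v^j)$ is positive definite on $\tilde M$.
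\end{itemize}
\end{definition}

Write $\Gamma^i_{j;k}(z,v)$ for the horizontal coefficients of the Chern--Finsler connection, which are recalled in Section \ref{sec2}.

\begin{definition}
Such a metric is \emph{K\"ahler--Finsler} if
\begin{equation}\label{KF}
(\Gamma^i_{j;k}-\Gamma^i_{k;j})v^k=0\quad\text{on }\tilde M.
\end{equation}
It is \emph{complex Berwald} if the $\Gamma^i_{j;k}$ do not depend on $v$, and \emph{K\"ahler--Berwald} if it has both properties.
\end{definition}

Condition \eqref{KF} is due to M. Abate and G. Patrizio, see \cite{AP}. B. Chen and Y. Shen \cite{CS} showed that it forces $\Gamma^i_{j;k}=\Gamma^i_{k;j}$. N. Aldea and G. Munteanu \cite{AM} showed that a K\"ahler--Finsler metric is complex Berwald provided that its spray is holomorphic in $v$. In answer to a question of H. Xia and C. Zhong, Ge and Zhou \cite{GZ} proved the following theorem for smooth metrics.

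\begin{theorem}[cf. Theorem \ref{main} and Corollary \ref{cor}]\label{intro1}
Every strongly pseudoconvex K\"ahler--Finsler metric of class $C^3$ is K\"ahler--Berwald. Its coefficients $\Gamma^i_{j;k}$ are those of the Chern connection of a K\"ahler metric.
\end{theorem}

Put $A=(\partial^2G/\partial v^i\partial v^j)$, and let $B$ be the conjugate-linear operator given by the $\bar v$-derivative of the spray. The task is to show that $B=0$. Our proof rests on the inclusions
\begin{equation}\label{incl}
\operatorname{im}B\subset\ker A\subset\ker B.
\end{equation}
They give $B^2=0$, and $B$ is symmetric, so it vanishes.

\begin{remark}
Our proof shares with that of \cite[Section 3]{GZ} the two identities \eqref{two} below and the idea of differentiating along the conjugate spray. The first identity, $AB=0$, is quoted in \cite{GZ} from Xia and Zhong and is also proved in \cite{Ge,LLQ}. The second identity and the differentiation also occur in the work of J. Li, L. Li and C. Qiu \cite{LLQ} on constant curvature. The simplifications are as follows.
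\begin{itemize}
\item[1)] In \cite{GZ}, differentiating $AB=0$ produces a derivative of $B$, and hence fourth derivatives of $G$. That term is eliminated by passing to a cubic relation in $B$, which is raised to a quartic relation and then reduced by three successive positivity arguments. The second inclusion in \eqref{incl} replaces this chain. It is proved at a zero of $Ay$, where the unwanted term never arises.
\item[2)] Both identities come from a single commutator, so the Xia--Zhong criterion is not needed.
\item[3)] The Chen--Shen theorem, which is an input in \cite{GZ}, is part of the conclusion.
\end{itemize}
The proof uses only the three derivatives of $G$ that are needed to write down \eqref{KF}.
\end{remark}

\subsection{The uniformization theorem}

K\"ahler--Finsler metrics of constant holomorphic sectional curvature were studied under additional hypotheses by T. Aikou \cite{Ai}, by Abate and Patrizio \cite{AP97}, and in \cite{LLQ}. W. Xiao and C. Zhong \cite{XZ} worked in the strongly convex K\"ahler--Berwald setting. The general result is again due to Ge and Zhou.

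\begin{theorem}[cf. Theorem \ref{unif}]\label{intro2}
Let $F$ be a smooth, complete, strongly pseudoconvex K\"ahler--Finsler metric of constant holomorphic sectional curvature $c$ on a simply connected manifold $M$. Then $(M,F)$ is holomorphically isometric to
\begin{itemize}
\item[1)] $\mathbb B^n$ with a multiple of the Bergman metric, if $c<0$;
\item[2)] $\mathbb C^n$ with a Minkowski metric, that is, one independent of $z$, if $c=0$;
\item[3)] $\mathbb P^n$ with a multiple of the Fubini--Study metric, if $c>0$.
\end{itemize}
\end{theorem}

The proof in \cite[Section 6.1]{GZ} uses a Finsler de Rham decomposition, the Berger--Simons holonomy theorem, an ordinary differential equation to exclude products, and the polydisc and polysphere theorems. We replace all of these by one observation. In each fiber $G$ is strongly convex on some open set, and a polynomial identity proved on that set holds on the whole fiber.

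Section \ref{sec2} fixes the notation. Theorem \ref{intro1} is proved in Section \ref{sec3}, and Theorem \ref{intro2} in Section \ref{sec4}.

\section{Complex Finsler geometry}\label{sec2}

We sum over repeated indices and write $\partial_k=\partial/\partial z^k$ and $\dot\partial_k=\partial/\partial v^k$, with barred indices for the conjugate operators. Subscripts on $G$ denote derivatives, those after a semicolon being taken in the base. For example, $G_{\bar l;k}=\partial_k\dot\partial_{\bar l}G$.

The connection coefficients and the horizontal frame are defined by
\begin{equation}\label{def}
G_{i\bar l}\Gamma^i_{;k}=G_{\bar l;k},\qquad
\Gamma^i_{j;k}=\dot\partial_j\Gamma^i_{;k},\qquad
\delta_k=\partial_k-\Gamma^i_{;k}\dot\partial_i .
\end{equation}
The first equation and its $v^j$-derivative can be written as
\begin{equation}\label{delta}
\delta_kG_{\bar l}=0,\qquad \delta_kG_{j\bar l}=G_{i\bar l}\Gamma^i_{j;k}.
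\end{equation}
From $G(z,\lambda v)=|\lambda|^2G(z,v)$ we get $\Gamma^i_{;k}(z,\lambda v)=\lambda\Gamma^i_{;k}(z,v)$ for $\lambda\in\mathbb C^*$. Hence $\Gamma^i_{j;k}$ is invariant under $v\mapsto\lambda v$, and Euler's identities read
\begin{equation}\label{euler}
G_{\bar l}\bar v^l=G,\qquad G_{j\bar l}\bar v^l=G_j,\qquad G_{ij}v^j=0,\qquad \Gamma^i_{j;k}v^j=\Gamma^i_{;k}.
\end{equation}
By the last of these, the K\"ahler--Finsler condition \eqref{KF} is the same as
\begin{equation}\label{KF2}
\Gamma^i_{j;k}v^k=\Gamma^i_{;j}.
\end{equation}
Finally, the spray and the Levi inner product at $(z,v)$ are
\[
\mathbb G^i=\Gamma^i_{;k}v^k,\qquad
\chi=v^k\delta_k=v^k\partial_k-\mathbb G^i\dot\partial_i,\qquad
\langle x,y\rangle=G_{i\bar j}x^i\bar y^j\quad(x,y\in\mathbb C^n).
\]

\section{The K\"ahler and Berwald conditions}\label{sec3}

\begin{theorem}\label{main}
For a strongly pseudoconvex K\"ahler--Finsler metric of class $C^3$, the coefficients $\Gamma^i_{j;k}$ are independent of $v$ and symmetric in $j,k$.
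\end{theorem}

\begin{proof}
Work in a chart. Put $B^i_{\bar l}=\dot\partial_{\bar l}\mathbb G^i$, and $(By)^i=B^i_{\bar l}\bar y^l$ for $y\in\mathbb C^n$.

\textbf{Step 1.} By \eqref{delta} and \eqref{KF2}, $\chi G_{j\bar l}=G_{i\bar l}\Gamma^i_{;j}=G_{\bar l;j}$. Contracting with $\bar v^l$, which $\chi$ annihilates, gives $\chi G_j=G_{;j}$. Also $\chi G_{\bar j}=0$ by \eqref{delta}. So the commutator formula
\[
B^i_{\bar l}\,\dot\partial_if=\chi(\dot\partial_{\bar l}f)-\dot\partial_{\bar l}(\chi f),
\]
applied to $f=G_j$ and to $f=G_{\bar j}$, gives $G_{ij}B^i_{\bar l}=0$ and $G_{i\bar j}B^i_{\bar l}=\chi G_{\bar j\bar l}$. After conjugating the latter, we have for all $x,y\in\mathbb C^n$
\begin{equation}\label{two}
G_{ij}(By)^i=0,\qquad \langle x,By\rangle=(\bar\chi G_{ij})x^iy^j=\langle y,Bx\rangle .
\end{equation}

\textbf{Step 2.} Fix $p\in\tilde M$ and a constant vector $y$ with $G_{ij}(p)y^j=0$. The function $(G_{ij}y^j)(By)^i$ is identically zero by \eqref{two}. In each summand the first factor is $C^1$ and vanishes at $p$, and the second factor is continuous. Applying $\bar\chi$ at $p$ therefore gives
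\[
0=(\bar\chi G_{ij})\,y^j(By)^i=\langle By,By\rangle .
\]
Thus, at $p$, the operator $B$ annihilates the null space of $(G_{ij})$. By \eqref{two} that null space contains the image of $B$. So $B^2=0$, and
\[
\langle Bx,Bx\rangle=\langle x,B^2x\rangle=0\quad\text{for all }x .
\]
Since $p$ was arbitrary, $B\equiv0$. That is, $\mathbb G^i$ is holomorphic in $v$.

\textbf{Step 3.} By \eqref{KF2}, $\dot\partial_k\mathbb G^i=\Gamma^i_{k;j}v^j+\Gamma^i_{;k}=2\Gamma^i_{;k}$. Hence $\Gamma^i_{j;k}=\frac12\dot\partial_j\dot\partial_k\mathbb G^i$ is symmetric in $j,k$ and holomorphic in $v$. Being invariant under $v\mapsto\lambda v$, it defines for each $z$ a holomorphic function on $\mathbb P^{n-1}$, which must be constant.
\end{proof}

The second assertion of Theorem \ref{intro1} now follows from a result of Aikou \cite{Ai}. We include a proof, using the Hermitian form of the Binet--Legendre average \cite{MT}.

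\begin{corollary}\label{cor}
In the situation of Theorem \ref{main}, the linear connection $\nabla$ with connection forms $\Gamma^i_{j;k}(z)\,dz^k$ is the Chern connection of a K\"ahler metric $h$. Moreover, $C^{-1}h(v,v)\le G(z,v)\le C\,h(v,v)$ on $\tilde M$ for some constant $C$.
\end{corollary}

\begin{proof}
Contracting the first equation of \eqref{delta} with $\bar v^l$ gives $\delta_kG=0$. As $G$ is real, parallel transport for $\nabla$ preserves $G$. It therefore carries the indicatrices $I_z=\{v:G(z,v)<1\}$ onto one another by complex linear maps. Let $h$ be the Hermitian metric whose dual is
\[
h_z^*(\alpha,\beta)=\frac1{\operatorname{vol}I_z}\int_{I_z}\alpha(v)\overline{\beta(v)}\,d\operatorname{vol}(v),
\]
where $\operatorname{vol}$ is any Lebesgue measure on $T^{1,0}_zM$. Polar coordinates show that $h$ is as regular as $G$, and $h$ is parallel by construction. Since $\nabla$ has connection forms of type $(1,0)$, it is the Chern connection of $h$. Since it is torsion-free, $h$ is K\"ahler. The inequalities hold in one fiber by compactness of the unit sphere, and in all fibers by parallel transport.
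\end{proof}

\section{The uniformization theorem}\label{sec4}

Let $F$ be a smooth strongly pseudoconvex K\"ahler--Finsler metric. Its holomorphic sectional curvature is $2G_iR^i/G^2$, where $R^i=-\bar\chi\,\mathbb G^i$ (see \cite{AP}). By Theorem \ref{main},
\begin{equation}\label{R}
R^i=R^i_{jk\bar l}(z)\,v^jv^k\bar v^l,\qquad R^i_{jk\bar l}:=-\partial_{\bar l}\Gamma^i_{j;k}=R^i_{kj\bar l}.
\end{equation}
Here $R^i_{jk\bar l}$ is the curvature tensor of the metric $h$ of Corollary \ref{cor}. The conclusion of the next lemma is the radial curvature identity that is taken as a hypothesis in \cite{LLQ}.

\begin{lemma}\label{radial}
If $F$ has constant holomorphic sectional curvature $c$, then $R^i=\frac c2Gv^i$ on $\tilde M$.
\end{lemma}

\begin{proof}
Put $U^i=R^i-\frac c2Gv^i$ and $r_{k\bar l}=G_iR^i_{jk\bar l}v^j$.

\textbf{Step 1.} The equation $\delta_kG=0$ reads $G_{;k}=G_i\Gamma^i_{;k}$. Applying $\partial_{\bar l}$ and using the conjugate of \eqref{def}, we find
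\[
r_{k\bar l}=G_{i\bar s}\Gamma^i_{;k}\overline{\Gamma^s_{;l}}-G_{;k\bar l}.
\]
So $(r_{k\bar l})$ is Hermitian, a known fact (cf. \cite[Section 2]{LLQ}). Now differentiate $G_iR^i=\frac c2G^2$ with respect to $v^m$ and to $\bar v^m$, and conjugate the second result. By \eqref{R},
\[
G_{im}R^i+2r_{m\bar l}\bar v^l=cGG_m,\qquad
G_{m\bar i}\overline{R^i}+r_{m\bar l}\bar v^l=cGG_m .
\]
Eliminating $r_{m\bar l}\bar v^l$ and using \eqref{euler} gives $G_{im}U^i=2G_{m\bar i}\overline{U^i}$. Hence $G_{im}U^iU^m=2\langle U,U\rangle$. The real Hessian of $G(z,\cdot)$ at $v$ is the quadratic form
\[
H_v(x)=2\langle x,x\rangle+2\operatorname{Re}(G_{ij}x^ix^j),
\]
so $H_v(\sqrt{-1}\,U)=-2\langle U,U\rangle$. Therefore $U=0$ wherever $H_v$ is positive definite.

\textbf{Step 2.} Fix $z$. Let $\mu>0$ be the minimum of $G(z,\cdot)$ on the Euclidean unit sphere, attained at $v_0$. The function $G(z,v)-\mu\|v\|^2$ is nonnegative and vanishes at $v_0$, so $H_{v_0}(x)\ge2\mu\|x\|^2$. By Step 1, $U=0$ for all $v$ near $v_0$.

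Consequently the expressions $R^iv^j-R^jv^i$ vanish near $v_0$. They are polynomials in $v,\bar v$ by \eqref{R}, so they vanish identically. Thus $R^i=\rho(v)v^i$ for every $v\ne0$, with a scalar $\rho(v)$. Contracting with $G_i$ gives $\rho=\frac c2G$.
\end{proof}

We shall use the classical theorem that a complete, simply connected K\"ahler manifold of constant holomorphic sectional curvature $c$ is holomorphically isometric to $\mathbb B^n$, $\mathbb C^n$ or $\mathbb P^n$, with a multiple of the Bergman, Euclidean or Fubini--Study metric, according as $c<0$, $c=0$ or $c>0$ \cite[Chapter IX, Section 7]{KN}.

\begin{theorem}\label{unif}
Let $F$ be a smooth strongly pseudoconvex K\"ahler--Finsler metric of constant holomorphic sectional curvature $c$. If $c\neq0$, then $G$ is a K\"ahler metric. If $c=0$, then $h$ is flat. If moreover $F$ is complete and $M$ is simply connected, then $(M,F)$ is as described in Theorem \ref{intro2}.
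\end{theorem}

\begin{proof}
Apply $\dot\partial_i$ to the identity of Lemma \ref{radial} and sum over $i$:
\[
2R^i_{ik\bar l}(z)\,v^k\bar v^l=\tfrac c2(n+1)\,G .
\]
If $c\ne0$, this shows that $G$ is a Hermitian metric. Its Chern connection has the symmetric coefficients $\Gamma^i_{j;k}$, so it is K\"ahler. In the complete, simply connected case the classical theorem gives 1) and 3).

If $c=0$, then $R^i\equiv0$. By \eqref{R} all $R^i_{jk\bar l}$ vanish, so $h$ is flat. If $F$ is complete, then so is $h$, by Corollary \ref{cor}. If $M$ is also simply connected, $(M,h)$ is therefore the Euclidean space $\mathbb C^n$. In its linear coordinates $\Gamma^i_{j;k}=0$, so $G_{;k}=\delta_kG=0$. As $G$ is real, it is independent of $z$, which gives 2).
\end{proof}

\end{document}
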